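\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{format=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coh}{coh}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\flop}{\mathsf{F}}
\newcommand{\con}{\mathrm{con}}
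\newcommand{\aff}{\mathrm{aff}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sH}{\underline{H}}

\begin{document}
\title{Flops and Braids Beyond Terminal Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Wemyss proved that the flop functors of a Gorenstein terminal $3$-fold satisfy braid relations governed by a hyperplane arrangement $\cH$. We extend this to every flopping contraction of a $3$-fold $X$ with isolated complete intersection singularities, which need not be rational or log canonical. Complete locally all iterated flops exist and are derived equivalences. Globally the group $\pi_1(\CC^n\backslash\cH_\CC)$ acts faithfully on $\Db(\coh X)$, and the action extends to the affine arrangement. Neither `isolated' nor `complete intersection' can be omitted.

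There are two ingredients. First, for flops of curves over an arbitrary complete normal singularity, in any dimension and characteristic, the flop functors braid, and do so faithfully, as soon as they are equivalences. Second, a flopping contraction with isolated complete intersection singularities lies in a common family with a smooth one having the same fibre.
\end{abstract}

\maketitle

\section{Introduction}

Flops between Gorenstein terminal $3$-folds induce derived equivalences \cite{B,C}, and Donovan and Wemyss \cite{DW} determined how these equivalences compose. When the $n$ curves of a flopping contraction $X\to X_\con$ flop individually, the flop functors represent the Deligne groupoid of a simplicial arrangement $\cH$ in $\mathbb{R}^n$, so that $\pi_1(\CC^n\backslash\cH_\CC)$ acts on $\Db(\coh X)$. Since then Hirano and Wemyss have shown that the action is faithful \cite{HW1}, Iyama and Wemyss have extended it to an affine arrangement $\cH^\aff$ \cite{IW,HW2}, and Namanya has removed the need for curves to flop individually \cite{N}.

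All these results take place over compound Du Val (cDV) singularities, and draw their combinatorics from a Du Val hyperplane section. Here we remove that assumption.
\begin{enumerate}
\item We extend all the above actions from isolated cDV singularities to arbitrary isolated local complete intersection (lci) singularities.
\item We show that, complete locally, braiding and faithfulness need no hypothesis beyond the obviously necessary one that the flop functors are equivalences.
\end{enumerate}

For a single flop, the equivalences of Van den Bergh \cite{V} and Bodzenta--Bondal \cite{BB} require the base to be a hypersurface of multiplicity two. Outside the cDV case, Hara and Hirano \cite{HH} construct groupoid actions by mutating noncommutative crepant resolutions, whereas our actions are on $X$ itself.

\subsection{Motivation}\label{motivation}
Let $Y=\{ca=db\}\subset\mathbb{A}^4$ be the cone over a smooth surface of degree $e\geq3$ containing the line $c=d=0$. Inside $\mathbb{A}^4\times\mathbb{P}^1$ consider
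\[
X=\{\lambda b=\mu c,\ \lambda a=\mu d\}\quad\text{and}\quad X^+=\{\lambda c=\mu d,\ \lambda b=\mu a\}.
\]
These are related by a flop over $Y$, and $X$ has exactly one singular point, which is lci. The base has multiplicity $e$, and $X$ is not log canonical once $e\geq5$. Moreover $X^+$ is singular along the whole flopped curve. So the minimal model program does not apply, there is no Du Val section, and flopping does not even preserve the class of singularities.

Such singularities also occur where flopping curves meet. For general forms $\phi,\psi$ in $x,y,w$ of degrees $e$ and $2e-2$, pull back the six small resolutions of $uv=z_1z_2z_3$ to the isolated singularity $u(\phi-u)=x\psi y$. One pullback has the chart $\{ab=\psi,\ ax+by=\phi\}$, in which the flopping curves are the $a$-axis and the $b$-axis. They meet at an isolated lci singularity which is not rational.

\subsection{Group Actions for Complete Intersections}
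A \emph{flopping contraction} is a small projective birational morphism $X\to X_\con$ of normal varieties such that $K_X$ has degree zero on the contracted curves. Our main result is the following.

\begin{thm}[=\ref{global}, \ref{affine}]\label{intro main}
Let $X\to X_\con$ be a flopping contraction of quasi-projective complex $3$-folds, contracting $n$ curves, near which $X$ has isolated lci singularities.
\begin{enumerate}
\item On each formal fibre, all iterated flops of individual curves exist, and their flop functors are equivalences.
\item These functors form a faithful representation of the Deligne groupoid of a simplicial arrangement $\cH$ in $\mathbb{R}^n$. This $\cH$ is a product of arrangements of smooth $3$-fold flops.
\item There is an injective homomorphism $\pi_1(\CC^n\backslash\cH_\CC)\to\Aut\Db(\coh X)$.
\item The action extends to $\pi_1(\CC^n\backslash\cH^\aff_\CC)$.
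\end{enumerate}
\end{thm}

The curves need not flop algebraically, and $X$ need not be $\mathbb{Q}$-factorial. We show in \S\ref{sharp} that the theorem fails for a curve of $A_1$ singularities, and also for a single Gorenstein quotient singularity.

\subsection{Braiding in General}
Because flops leave the class of isolated singularities, we prove the braid relations without assuming anything about singularities except normality.

\begin{thm}[=\ref{arrangement}, \ref{braid}, \ref{faithful}]\label{intro general}
Let $R$ be a complete local normal domain over an algebraically closed field $k$, with residue field $k$. Let $X\to\Spec R$ be small, projective and birational, with $X$ normal, fibres of dimension at most one, and $H^1(\cO_X)=0$. The following are equivalent.
\begin{enumerate}
\item All iterated flops of individual curves exist, and their flop functors are equivalences.
\item The iterated flops exist, their ample cones are the chambers of a finite crystallographic arrangement, and the flop functors form a faithful representation of its Deligne groupoid.
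\end{enumerate}
\end{thm}

For two curves this gives $\flop_1\flop_2\flop_1\cdots\cong\flop_2\flop_1\flop_2\cdots$, where each side has one factor for every hyperplane. Like \cite{DW}, we finish by following skyscraper sheaves, and like \cite{HW1} we use torsion pairs. The arrangement, however, is now an output of the argument rather than an input.

\subsection{Comparison with Smooth Flops}
To verify \ref{intro general}(1) we prove a structure theorem.

\begin{thm}[=\ref{structure}, \ref{lci E}]\label{intro structure}
Each formal fibre in \ref{intro main} is cut out by a regular sequence of global functions from a regular scheme $\cX\to\Spec\cR$. Another regular sequence cuts out a smooth $3$-fold flopping contraction with the same scheme-theoretic fibre and the same arrangement.
\end{thm}

Passing to a smooth total space is an idea of Chen \cite{C}. The new point is that the total space has a smooth three-dimensional slice. We build up the fibre one layer at a time, and at each step deform $X$ to a terminal $3$-fold containing the part built so far.

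We do not address faithfulness of the affine action, nor whether \ref{intro general} produces arrangements other than those of smooth flops.

\subsection{Conventions}
We write $\D(X)$ for the unbounded derived category of quasi-coherent sheaves with its standard enhancement, and $\sH^i$ for cohomology sheaves. Smooth germs count as Du Val, respectively cDV.

\section{Contractions and Single Flops}

This section fixes notation, and determines how a flop equivalence acts on the flopping curve.

\subsection{Complete Local Notation}

\begin{setup}\label{local}
Let $k$ be algebraically closed, and let $R$ be a complete noetherian local normal $k$-algebra with residue field $k$. A \emph{contraction} is a projective birational morphism $X\to\Spec R$ with $X$ normal, exceptional locus of codimension at least two, fibres of dimension at most one, and $H^1(\cO_X)=0$. Write $F$ for the scheme-theoretic closed fibre.
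\end{setup}

We use the following facts from \cite[\S3]{V}. We have $H^0(\cO_F)=k$, and the components $C_1,\dots,C_n$ of $F^{\mathrm{red}}$ are projective lines. Taking degrees gives $\Pic X\cong\mathbb{Z}^n$, and nef line bundles are globally generated. There exist globally generated vector bundles $\cM$ with ample determinant and $H^1(\cM^*)=0$. We call these \emph{Van den Bergh bundles}. For each of them, $\cO\oplus\cM$ and its dual are tilting.

Let $\cD(X)\subset\Db(\coh X)$ consist of the complexes supported on $F$. Each $E\in\cD(X)$ has a one-cycle $[E]\in\bigoplus\mathbb{Z}C_i=\Hom(\Pic X,\mathbb{Z})$. Let $\cC(X)\subset\cD(X)$ be the kernel of $\RR\Gamma$. For a morphism with fibres of dimension at most one, a complex has zero pushforward exactly when its cohomology sheaves do, and such sheaves are closed under kernels and cokernels \cite[\S2.1]{BB}. Hence the standard t-structure restricts to $\cC(X)$. Its heart $\cA(X)$ has finite length, with simple objects $S_i=\cO_{C_i}(-1)$ \cite[\S3.5]{V}.

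Fix one curve $C=C_i$ and put $S=S_i$. A nef line bundle of degree zero on $C$ alone defines a morphism $g\colon X\to Z$ contracting $C$ to a point $z$. By the Leray spectral sequence $\RR g_*\cO_X=\cO_Z$. The \emph{flop} of $C$, if it exists, is the small projective birational morphism $g^+\colon X^+\to Z$, with $X^+$ normal, on which the transform of a $g$-ample divisor is $\mathbb{Q}$-Cartier and $g^+$-antiample. The maps $g$ and $g^+$ are isomorphisms over the same open set. With $p,q$ the projections from $X\times_ZX^+$, the \emph{flop functors} are
\[
\flop=\RR q_*\LL p^*\colon\D(X)\to\D(X^+)\quad\text{and}\quad\flop^+=\RR p_*\LL q^*\colon \D(X^+)\to\D(X).
\]

\begin{defin}
The curve $C$ is \emph{derived floppable} if its flop exists and $\flop,\flop^+$ are equivalences.
\end{defin}

Being $R$-linear equivalences, the functors then preserve perfect complexes and $\Db(\coh)$.

\subsection{Flop Equivalences}
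The next formula appears in \cite{BB} for double points.

\begin{lemma}\label{formula}
If the flop exists, then $\flop\cM\cong g^{+*}g_*\cM$ naturally in $g$-generated vector bundles $\cM$.
\end{lemma}
\begin{proof}
Let $T_j=\mathcal{T}or_j^Z(\cO_X,\cO_{X^+})$. Since $\RR^1g_*\cM=0$ and $\RR^2q_*=0$, the K\"unneth formula gives $\RR^1q_*p^*\cM=0$ and an exact sequence
\[
0\to\RR^1q_*(T_1\otimes p^*\cM)\to g^{+*}g_*\cM\to q_*p^*\cM\to0.
\]
For $\cM=\cO$ the left term is a torsion subsheaf of $\cO_{X^+}$, so it is zero. In general $\cM$ is a quotient of a trivial bundle locally over $Z$, so the left term always vanishes.
\end{proof}

The following variant of \cite[\S4]{V} will produce equivalences in \S\ref{lci}.

\begin{lemma}\label{sufficient}
Suppose that after completing $Z$ at $z$, the flop is a contraction, and there are Van den Bergh bundles $\cM$ on $X$ and $\cM^+$ on $X^+$ with an exact sequence
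\[
0\to H^0(\cM^+)\to\widehat{\cO}_{Z,z}^{\,a}\to H^0(\cM)\to0.
\]
Then $\flop$ is an equivalence.
\end{lemma}
\begin{proof}
This can be checked after completing at $z$. Let $\cN$ be the kernel of $\cO^a\to\cM$. Then $\cN^*$ is a Van den Bergh bundle. By \ref{formula}, $\flop\cO=\cO$ and $\flop\cN$ is the image of $g^{+*}H^0(\cM^+)\to\cO^a$. This is the quotient of $g^{+*}H^0(\cM^+)$ by its torsion, namely $\cM^+$. So $\flop$ sends the tilting bundle $\cO\oplus\cN$ to the tilting bundle $\cO\oplus\cM^+$. It is bijective on endomorphisms, because it is the identity outside codimension two.
\end{proof}

Conversely, the mere fact that the functors are equivalences controls their behaviour.

\begin{prop}\label{single}
Suppose that $C$ is derived floppable.
\begin{enumerate}
\item $\RR g^+_*\flop\cong\RR g_*$. Further $X^+\to\Spec R$ is a contraction, and $g^+$ contracts exactly one curve $C^+$ of its closed fibre.
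\item $\Pic X=\Pic X^+$ inside $\Cl R$, and $[\flop E]=[E]$ for all $E\in\cD(X)$.
\item $\flop S\cong S^+[1]$, where $S^+=\cO_{C^+}(-1)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \ref{formula} and the projection formula, $\flop\LL g^*\cong\LL g^{+*}$. Passing to adjoints gives the first claim, and so $\RR g^+_*\cO=\cO_Z$. The functor $\flop$ is linear over $Z$, so it identifies the complexes supported over $z$. Hence the Grothendieck group of $\coh (g^+)^{-1}(z)$ is $\mathbb{Z}^2$. Hilbert polynomials and generic lengths then show that this fibre is an irreducible curve. The rest of (1) follows.

(2) For $L\in\Pic X$, the line bundle $\det\flop L$ agrees with $L$ outside codimension two. By symmetry the Picard groups coincide. For a perfect complex $P$ of rank one, Riemann--Roch on the curves gives $\chi(P,E)=\chi(E)-\det P\cdot[E]$. Now use $\chi(L,E)=\chi(\flop L,\flop E)$.

(3) By (1), the cohomology sheaves of $\flop S$ are iterated extensions of $S^+$. Between any two non-zero such sheaves there is a map with image $S^+$. Since $\Ext^{<0}(S,S)=0$ and $\End S=k$, it follows that $\flop S\cong S^+[j]$ for some $j$.

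Let $L$ be ample on $X$, and let $L_+$ be the corresponding line bundle on $X^+$. As $L_+\cdot C^+<0$, part (2) shows that $j$ is odd. By \ref{formula}, $\Hom(\flop L,S^+[i])=0$ for $i\leq0$, whilst $\Ext^1(L,S)\neq0$. So $j\geq1$. Suppose that $j\geq3$.

We first bound the depth of $X$ along the exceptional locus $\mathrm{Ex}(g)$. Over an affine neighbourhood of $z$, let $\cN$ be the kernel of the map $\cO^a\to L$ given by generators of $g_*L$. Let $E$ be the cokernel of $g^*g_*\cN\to\cN$. Then $\RR g_*E=0$. The support of $E$ is $\mathrm{Ex}(g)$, since $\cN$ has negative degree on every contracted curve.

Let $G$ be the top cohomology sheaf of $\flop E$, say in degree $-i$. Both $G$ and $G/\mathfrak{m}_zG$ are non-zero with zero pushforward, so $G$ surjects onto $S^+$. Hence $\Hom(E,S[i-j])\neq0$, and so $i\geq3$. Since $\flop L^m$ is a sheaf for $m\geq0$,
\[
\Ext^{\leq2}(E,L^m)=\Ext^{\leq2}(\flop E,\flop L^m)=0.
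\]
Taking $m$ large shows that $X$ has depth at least three along $\mathrm{Ex}(g)$.

Now consider $P=\flop^+(L_+^2)$, which lies in degrees $0$ and $1$. The sheaf $\sH^1(P)=g^*\RR^1g^+_*L_+^2$ is non-zero and supported on $\mathrm{Ex}(g)$. Locally over $Z$, the line bundle $L_+^2$ is a subbundle of a trivial bundle, so $\sH^0(P)$ is torsion-free by \ref{formula}. It therefore lies in its reflexive hull $L^2$. It also contains the image of $g^*g^+_*L_+^2=g^*g_*L^2$, so it equals $L^2$. By the depth bound $\Ext^2(\sH^1(P),L^2)=0$, and so $P$ splits. This contradicts $\End P=\End L_+^2=R$.
\end{proof}

\section{Braiding for Arbitrary Singularities}

In this section we prove \ref{intro general}. Only one implication needs proof, so we keep the setup of \ref{local} and assume the following.
\begin{itemize}
\item[(E)] Every curve on every contraction obtained from $X$ by finitely many flops is derived floppable.
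\end{itemize}
We call these contractions \emph{models}. By \ref{single}(2) they share one Picard group, and so one group of one-cycles. A \emph{path} $\gamma$ is a sequence of models $X_0,\dots,X_m$ in which $X_j$ is the flop of a curve on $X_{j-1}$. Write $\beta_j$ for the class of that curve, and $\flop_\gamma$ for the composite of the flop functors. The path is \emph{monotone} if some ample class on $X_0$ is positive on every $\beta_j$.

\subsection{Monotone Paths}
For each model set
\[
\cV(X)=\{E\in\cD^{\geq0}(X)\mid H^0(X,E)=0\}.
\]

\begin{lemma}\label{one step}
For a single flop and $E\in\cD(X)$, we have $\flop E\in\cV(X^+)$ if and only if $E\in\cV(X)$ and $\Hom(S,E)=0$.
\end{lemma}
\begin{proof}
We claim that $E\in\cV(X)$ if and only if
\begin{equation}\label{V conditions}
\RR g_*E\in\D^{\geq0},\qquad H^0(X,E)=0,\qquad\Hom(S[i],E)=0\ \text{ for }i\geq1.
\end{equation}
These conditions are clearly necessary. Suppose that they hold, and that the lowest cohomology sheaf $G$ of $E$ lies in degree $-i<0$. Then $g_*G=0$, so $G$ is supported on $C$ and has no sections. Also $H^1(G)\subseteq H^{1-i}(X,E)=0$. Thus $G\in\cA(X)$, so $G$ contains $S$, contradicting the last condition. This proves the claim.

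Apply the claim to $\flop E$. By \ref{single}, the first two conditions are unchanged, and the range in the third becomes $i\geq0$.
\end{proof}

In particular $\flop_\gamma^{-1}\cV(X_m)\subseteq\cV(X_0)$ for every path. Since $\cV\cap\cC=\cC^{\geq0}$, every $\flop_\gamma$ is right t-exact on $\cC$.

\begin{prop}\label{monotone}
Let $\gamma$ be a monotone path from $X_0$ to $X_m$.
\begin{enumerate}
\item $\cD^{\geq1}(X_0)\subseteq\flop_\gamma^{-1}\cV(X_m)\subseteq\cV(X_0)$.
\item $\flop_\gamma^{-1}$ sends each simple object of $\cA(X_m)$ into $\cA(X_0)$ or $\cA(X_0)[-1]$.
\item $\flop_\gamma^{-1}\cV(X_m)$ is the same for all monotone paths from $X_0$ to $X_m$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (1) holds, and intersect it with $\cC(X_0)$. By \cite[1.1.2]{Po}, there is a torsion pair $(\cT,\cF)$ on $\cA(X_0)$ such that $(\cF,\cT[-1])$ is a torsion pair on $\flop_\gamma^{-1}\cA(X_m)$. So (1) implies (2).

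We prove (1) by induction on $m$. Let $B_j\in\cC(X_0)$ be the simple object attached to the $j$th flop, transported back to $X_0$. By (2) for shorter paths, $B_j$ or $B_j[1]$ lies in $\cA(X_0)$. An ample class is positive on $[B_j]=\beta_j$, so $B_j\in\cA(X_0)$. By \ref{one step},
\begin{equation}\label{V gamma}
\flop_\gamma^{-1}\cV(X_m)=\{E\in\cV(X_0)\mid\Hom(B_j,E)=0\text{ for all }j\},
\end{equation}
and this contains $\cD^{\geq1}(X_0)$.

For (3), note that $\cF$ lies in \eqref{V gamma}, so each $B_j$ lies in $\cT$. Also $\flop_\gamma\cT\subseteq\cA(X_m)[1]$ has no non-zero maps to $\cV(X_m)$. Hence \eqref{V gamma} equals $\{E\in\cV(X_0)\mid\Hom(\cT,E)=0\}$.

It remains to see that $\cT$ depends only on the endpoints. An ample class on $X_m$ is negative on the non-zero objects of $\cT$, and positive on those of $\cF$. If $(\cT',\cF')$ comes from another monotone path, the image of any map from $\cT$ to $\cF'$ lies in $\cT\cap\cF'=0$. So $\cT\subseteq\cT'$, and equality follows by symmetry.
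\end{proof}

We will need to recognise the images of structure sheaves of points and curves.

\begin{lemma}\label{cyclic}
Suppose that $E\in\cD(X)$ satisfies
\begin{equation}\label{dagger}
\RR\Gamma(E)=k,\qquad E[-1]\in\cV(X),\qquad\Hom(E,\cV(X))=0.
\end{equation}
Then $E$ lies in degrees $-1$ and $0$, and $\sH^0(E)$ is a quotient of $\cO_F$. If this quotient is non-zero, then $\sH^{-1}(E)\in\cA(X)$.
\end{lemma}
\begin{proof}
The bounds follow from $\cD^{\geq1}\subseteq\cV\subseteq\cD^{\geq0}$. Globally generated sheaves have no $H^1$. So the quotient of $\sH^0(E)$ by the subsheaf generated by its sections has no sections. This quotient lies in $\cV(X)$, hence is zero. The claims now follow from $H^0(\sH^{-1}(E))=0$ and the exact sequence
\[
0\to H^1(\sH^{-1}(E))\to k\to H^0(\sH^0(E))\to0.\qedhere
\]
\end{proof}

\subsection{The Hyperplane Arrangement}
Recall from \cite{Cu} that a simplicial arrangement is \emph{crystallographic} if its linear forms can be scaled so that, for every chamber, each form is an integral combination of those defining the walls.

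\begin{thm}\label{arrangement}
There are finitely many models. Their ample cones are the chambers of a crystallographic arrangement $\cH$ in $\Pic X\otimes\mathbb{R}$.
\end{thm}
\begin{proof}
Each ample cone is the open cone dual to a basis of the lattice of one-cycles. A model is the Proj of the section ring of any ample class, so distinct models have disjoint cones. The cones of $X$ and $X^+$ meet along the facet pulled back from $Z$.

Choose a segment from the cone of $X$ to a general point, avoiding the countably many faces of codimension two. Following it defines a sequence of flops $X=X_0,X_1,\dots$ with distinct classes $\beta_j$. Each finite part of this sequence is monotone in both directions.

By \ref{monotone}(2) and monotonicity, $\beta_j$ is effective on $X$. Let $C\subset X_{j-1}$ be the curve of class $\beta_j$, and let $E$ be the image of $\cO_C$ under the reverse path from $X_{j-1}$ to $X$. By \ref{monotone}(1), $E$ satisfies \eqref{dagger}. So by \ref{cyclic}
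\[
0\leq\beta_j=[E]\leq[\sH^0(E)]\leq[F]
\]
in the basis $C_1,\dots,C_n$. Thus the number of flops is bounded in terms of $[F]$, and the end of the segment is reached. It follows that the models are finite in number and that their closed cones cover the whole space.

Let $\cH$ consist of the hyperplanes $\beta^\perp$, where $\beta$ is the class of a curve on some model. Any two models are joined by a monotone path. So by \ref{monotone}(2), on every model either $\beta$ or $-\beta$ is an effective integral cycle. Hence $\beta^\perp$ meets no ample cone, and both assertions follow.
\end{proof}

The Deligne groupoid $\mathbb{G}_\cH$ is generated by the paths, subject to identifying any two minimal paths with the same endpoints. Its vertex groups are $\pi_1(\CC^n\backslash\cH_\CC)$. Since $\cH$ is simplicial, every morphism has the form $\delta^{-1}\gamma$ for paths $\gamma,\delta$ \cite[\S1]{D}. A minimal path crosses each hyperplane at most once, and so is monotone.

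\subsection{The Braid Relations}
Let $U\subseteq\Spec R$ be the locus over which $X$ is isomorphic to the base. It is open in every model, with complement of codimension at least two. Each flop functor is canonically the identity over $U$.

\begin{thm}\label{braid}
If $\gamma,\delta$ are minimal paths with the same endpoints, then $\flop_\gamma\cong\flop_\delta$, compatibly with the identifications over $U$. So the flop functors form a representation of $\mathbb{G}_\cH$.
\end{thm}
\begin{proof}
Call the final model $X$, and set $\Psi=\flop_\delta\flop_\gamma^{-1}$. It preserves $\RR\Gamma$ and cycle classes by \ref{single}, and it preserves $\cV(X)$ by \ref{monotone}(3). Hence it preserves $\cA(X)$.

For a closed point $x$, the object $E=\Psi^{-1}\cO_x$ therefore satisfies \eqref{dagger}, together with $[E]=0$ and $\Hom(\cA(X)[1],E)=0$. If $\sH^0(E)$ were zero, then $\sH^{-1}(E)$ would have finite length and no sections, forcing $E=0$. So by \ref{cyclic}, $\sH^{-1}(E)$ lies in $\cA(X)$, and is therefore zero. Thus $E$ is a skyscraper sheaf.

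Let $\cM$ be a tilting bundle. Then $\RR\Hom(\Psi\cM,\cO_x)$ lies in degree zero for all $x$, so $\Psi\cM$ is a vector bundle. By normality the identification over $U$ extends uniquely to an $\End\cM$-linear isomorphism $\Psi\cM\cong\cM$. By Morita theory this is an isomorphism $\Psi\cong\mathrm{Id}$ extending the given one over $U$.
\end{proof}

\subsection{Faithfulness}
As in \cite{BT,HW1}, the idea is to read off the first step of a path from its functor.

\begin{thm}\label{faithful}
The representation in \ref{braid} is faithful, already on isomorphism classes of objects of the categories $\cC$.
\end{thm}
\begin{proof}
Let $\gamma$ be a path starting at $X$. If $\gamma$ begins with the flop of $C_i$, then $\flop_\gamma S_i\in\cC^{\leq-1}$ by \ref{single}(3) and right t-exactness. We claim conversely that if $\flop_\gamma S_i\in\cC^{\leq-1}$, then $\gamma$ equals, in $\mathbb{G}_\cH$, a path of the same length beginning with the flop of $C_i$.

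We induct on the length. The path cannot be empty, so suppose that it begins with the flop of $C_j$, where $j\neq i$. Let $\sigma$ be the minimal path which begins with this flop and goes half way round the face $C_i^\perp\cap C_j^\perp$. Let $B_1,\dots,B_d\in\cA(X)$ be the objects attached to $\sigma$ in the proof of \ref{monotone}. Their classes lie in the span of $C_i$ and $C_j$, so they are iterated extensions of $S_i$ and $S_j$. Hence $\flop_\gamma B_l\in\cC^{\leq-1}$ for all $l$.

Suppose that $\gamma$ has been rewritten to begin with the first $l$ steps of $\sigma$, where $1\leq l<d$. The remainder of $\gamma$ is shorter, and it sends the simple object corresponding to $B_{l+1}$ into $\cC^{\leq-1}$. By induction, $\gamma$ can be rewritten to begin with $l+1$ steps of $\sigma$. Eventually it begins with all of $\sigma$. Replacing $\sigma$ by the other half turn proves the claim.

Now suppose that $\flop_\gamma$ and $\flop_\delta$ agree on objects of $\cC(X)$. If either path is non-empty, then by the claim they can be made to begin with the same flop. Cancelling this flop and repeating gives $\gamma=\delta$ in $\mathbb{G}_\cH$. Since every morphism has the form $\delta^{-1}\gamma$, the result follows.
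\end{proof}

\section{Complete Intersection Singularities}\label{lci}

We now verify (E) in the following situation.

\begin{setup}\label{lci setup}
In \ref{local}, assume that $k=\CC$, that $\dim X=3$, that $X$ has isolated lci singularities, and that $\omega_X\cong\cO_X$.
\end{setup}

We use Reid's theorem \cite[1.1, 1.14]{R} in this form. If moreover $X$ has cDV singularities, then $R$ is cDV, and a general element of its maximal ideal cuts out a surface in $X$ with only Du Val singularities. The same holds over any algebraically closed field of characteristic zero.

\subsection{Deforming the Contraction}\label{deform}
Choose a finite set $\Sigma\subset F$ which contains the singular points of $X$ and meets every $C_i$. Then $U_2=F\backslash\Sigma$ is affine. Over any small enough affine neighbourhood $U_1\subset F$ of $\Sigma$, the formal completion of $X$ along $F$ is cut out by a regular sequence $h=(h_1,\dots,h_r)$ in a formally smooth $P=\Spf B$. We may take $r\geq1$.

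Let $T=\Spf\CC[\![t]\!]$, where $t$ is a finite set of variables. Any lift of $h$ to $B[\![t]\!]$ defines a flat deformation over $U_1$. It is trivial over $U_1\cap U_2$, which is affine and formally smooth. So it glues to the trivial deformation over $U_2$. If the lifted equations vanish on $W\times T$ for a closed subscheme $W\subseteq F$, then by formal smoothness the gluing can be chosen to be the identity on $W\times T$.

Since $H^1(\cO_X)=0$, the global functions on the glued formal scheme form a flat deformation $\cR$ of $R$. Since $H^2(\cO_X)=0$, an ample line bundle lifts. By Grothendieck's existence theorem we obtain a projective morphism
\[
\cX\to\Spec\cR\quad\text{with}\quad X=\{t=0\}.
\]
The scheme $\cX$ is normal and lci, with $H^1(\cO_\cX)=0$ and $\omega_\cX\cong\cO_\cX$. The morphism is finite, hence an isomorphism, near the punctured spectrum of $R$. So the locus $\Delta\subset\Spec\cR$ over which it is not an isomorphism has dimension at most the number of variables $t$. Thus it is a contraction, with closed fibre $F$.

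\subsection{The Closed Fibre}
Say that a closed subscheme $W\subseteq F$ is \emph{locally Du Val}, respectively \emph{locally cDV}, if its completion at each closed point embeds in a Du Val surface germ, respectively a cDV $3$-fold germ.

Being Du Val or cDV is an open condition on defining equations, and each instance is witnessed by a finite jet. In particular, being locally Du Val is unaffected by extending the algebraically closed ground field.

\begin{prop}\label{bootstrap}
In the setup of \ref{lci setup}, let $W\subseteq F$ be one-dimensional with $H^0(\cO_W)=\CC$. If $W$ is locally cDV, then it is locally Du Val.
\end{prop}
\begin{proof}
Let $I\subset B$ be the ideal of $W$, and let $W^\circ=(W^{\mathrm{red}}\cap U_1)\backslash\Sigma$. Shrink $U_1$ so that $W^\circ$ is smooth, and so that the differentials of elements of $I$ span a subbundle $Q\subset\Omega_P|_{W^\circ}$. Its rank is at least $r$ on every component, since $X$ is smooth along $W^\circ$.

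At each point of $\Sigma\cap W$, some element of $I^{\oplus r}$ cuts out a cDV germ. Indeed, two embeddings of a germ into smooth germs of equal dimension differ by an isomorphism, and formal equations can be approximated by elements of $I$. Choose a finite-dimensional space $\mathbb{V}\subset I^{\oplus r}$ which contains these elements and $h$, and which generates $I^{\oplus r}$. We claim that a general $h'\in\mathbb{V}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item Its zero scheme is cDV at each point of $\Sigma\cap W$.
\item At each point of $W^\circ$, its zero scheme is smooth, or is a hypersurface whose Hessian has rank at least two.
\end{enumerate}

Property (a) holds by openness. For (b), Bertini's theorem shows that $dh'\colon\cO^r\to Q$ is transverse to the stratification by rank. So it degenerates only where $Q$ has rank $r$, and then with corank one and with a simple zero of the determinant. At such a point, $r-1$ of the equations cut out a smooth $4$-fold. On it the last equation vanishes along $W^\circ$, and its differential has a simple zero along $W^\circ$. The tangent line of $W^\circ$ is therefore isotropic for the Hessian but not in its kernel. So the rank is at least two, proving (b).

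Apply \S\ref{deform} to the equations $h+t(h'-h)$, in one variable $t$, preserving $W\times T$. Let $K$ be the algebraic closure of $\CC(\!(t)\!)$. As the generic point of a line through $h'$, these equations satisfy (a) and (b) over $K$. Let $\mathfrak{p}$ be the kernel of
\[
\cR\to H^0(\cO_{W\times T})=\CC[\![t]\!].
\]
Complete $\cR_\mathfrak{p}$, extend its residue field to $K$, and let $X'$ be the corresponding base change of $\cX$. This is a three-dimensional contraction with trivial canonical bundle, and its closed fibre contains $W_K$.

The singular locus of $\cX$ meets $X$ in finitely many points, so $X'$ has isolated singularities. A point of $W_K$ specialising into $U_2$ is a smooth point of $X'$. At the other points of $W_K$, the completed local ring of $X'$ is given by the above equations. An isolated hypersurface singularity whose Hessian has rank at least two is of type $cA$. So $X'$ is cDV along $W_K$.

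Contract only those curves of $X'$ which lie in $W_K$, and complete at the resulting point. Since $H^0(\cO_{W_K})=K$, the scheme $W_K$ lies in the closed fibre of this contraction. By Reid's theorem, that fibre lies in a surface with Du Val singularities. So $W_K$ is locally Du Val, and hence so is $W$.
\end{proof}

\begin{prop}\label{fibre}
In the setup of \ref{lci setup}, the fibre $F$ is locally Du Val.
\end{prop}
\begin{proof}
The ideal of a point in $\cO_F$ lies in $\cA(X)$. A composition series for it gives subschemes
\[
\{\mathrm{pt}\}=W_0\subset W_1\subset\dots\subset W_m=F
\]
with $H^0(\cO_{W_j})=\CC$, where the ideal of $W_j$ in $W_{j+1}$ is some $\cO_{C_i}(-1)$. In particular this ideal is locally principal. By induction and \ref{bootstrap}, it suffices to show that if $W_j$ is locally Du Val, then $W_{j+1}$ is locally cDV.

Away from $W_j$, the scheme $W_{j+1}$ is a smooth curve. At a point of $W_j$, write $\widehat{\cO}_{W_j}$ as a quotient of a Du Val ring $\CC[\![x_1,x_2,x_3]\!]/(\psi)$. Lift the $x_i$ to $\widehat{\cO}_{W_{j+1}}$, and let $w$ generate the ideal of $W_j$. Then $\psi(x)$ is a multiple of $w$. So $\widehat{\cO}_{W_{j+1}}$ is a quotient of $\CC[\![x_1,x_2,x_3,w]\!]/(\psi-wu)$ for some $u$. This ring is cDV, as its section $w=0$ is Du Val.
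\end{proof}

\subsection{A Smooth Slice, and its Flops}

\begin{thm}\label{structure}
In the setup of \ref{lci setup}, there is a contraction $\cX\to\Spec\cR$ with $\cX$ regular and $\omega_\cX$ trivial, and there are regular sequences $t$ and $s$ in $\cR$, such that $X=\{t=0\}$ and $X^\sm:=\{s=0\}$ is a regular three-dimensional contraction over $\cR/(s)$.
\end{thm}
\begin{proof}
Apply \S\ref{deform} to the equations $h_i-t_i$. Then $\cX$ is regular of dimension $r+3$. By \ref{fibre}, $F$ has embedding dimension at most three everywhere. As Du Val singularities are isolated, the embedding dimension is at most two outside a finite set.

The ideal of $F$ in $\cX$ is generated by the maximal ideal of $\cR$. So the differentials of generators of that maximal ideal span a space of dimension at least $r$ at each point of $F$, and at least $r+1$ outside a finite set. For $r$ linear combinations of these generators, having dependent differentials is therefore a condition of codimension at least one at the special points, and at least two elsewhere. Hence general combinations $s_1,\dots,s_r$ have independent differentials along all of $F$, and $X^\sm$ is regular.

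Since $\dim\Delta\leq r$, the locus $\{s=0\}$ meets $\Delta$ only in the closed point. The Koszul complex gives $\RR\Gamma(\cO_{X^\sm})=\cR/(s)$. So $X^\sm$ is a contraction.
\end{proof}

\begin{thm}\label{lci E}
The contractions $\cX$, $X$ and $X^\sm$ satisfy {\rm(E)}. Restriction identifies their models and their arrangements, and commutes with the flop functors.
\end{thm}
\begin{proof}
Consider a regular contraction $\cX'\to\Spec\cR$ with trivial canonical bundle, which is an isomorphism outside $\Delta$, and in which $\{s=0\}$ is regular. The zero schemes of $s$ and of $t$ in $\cX'$ are three-dimensional, and are regular outside the one-dimensional closed fibre. So both sequences are regular, and both zero schemes are normal contractions. We show that each curve on $\cX'$ and on these two slices is derived floppable, compatibly with restriction, and that the flop of $\cX'$ has the same form as $\cX'$. The theorem then follows by induction.

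Let $\cX'\to\cZ$ contract one curve to $z$. By the Koszul complex, this restricts to the contraction of the same curve on each slice. By Reid's theorem the slice $\{s=0\}\subset\cZ$ is cDV at $z$, so
\[
\widehat{\cO}_{\cZ,z}\cong A[x]/(x^2-\phi),\qquad A=\CC[\![y_1,y_2,y_3,s]\!],\quad\phi\in A.
\]
The involution $\iota\colon x\mapsto-x$ acts by $-1$ on the class group. Finite generation can be checked after completion. Hence, as in \cite{K}, the flop $\cX^+$ exists, and over $\widehat{\cO}_{\cZ,z}$ it is $\cX'$ with its structure map twisted by $\iota$. Since $\iota$ fixes $s$, the flop has the same form as $\cX'$. Its two slices are the flops of the slices of $\cX'$.

Over $\widehat{\cO}_{\cZ,z}$, choose a Van den Bergh bundle $\cM$ on $\cX'$, and let $\cM^+$ be the same bundle regarded on $\cX^+$. By Grothendieck duality $M=H^0(\cM)$ is maximal Cohen--Macaulay, so it is free over $A$. The exact sequence
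\[
0\to\iota^*M\to\widehat{\cO}_{\cZ,z}\otimes_AM\to M\to0
\]
is as required in \ref{sufficient}, because $\iota^*M=H^0(\cM^+)$. It remains exact modulo $t$ and modulo $s$. Taking sections of $\cM$ and $\cM^+$ commutes with these reductions, since $H^1$ vanishes. So \ref{sufficient} applies to all three flops, and by symmetry to their reverses. Finally, the base change map between the flop functors is an isomorphism on the generators $\cO$ and $\cM$ by \ref{formula}, and so is an isomorphism.
\end{proof}

The arrangement of $X^\sm$ is the one in \cite{DW}, and is a restriction of an ADE arrangement \cite{W,IW}.

\section{Global Group Actions}

\subsection{The Finite Arrangement}
Let $f\colon X\to X_\con$ be as in \ref{intro main}. For each of the finitely many points $y$ over which $f$ is not an isomorphism, write $X_y$ for the formal fibre, and $U_y$ for the punctured spectrum of its base.

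Each $X_y$ satisfies \ref{lci setup}. Indeed, work near $y$ and let $\pi\colon\widetilde{X}\to X$ be a resolution. By Kawamata--Viehweg vanishing, $\RR^1f_*(\pi_*\omega_{\widetilde{X}}\otimes\omega_X^{-1})=0$. The sheaf in brackets is an ideal of finite colength, so $\RR^1f_*\cO_X=0$. Further $\omega_{X_y}$ has degree zero on every curve, so it is trivial. Let $\cH$ be the product of the arrangements of the $X_y$.

\begin{thm}\label{global}
The flop functors of the formal fibres form a faithful representation of $\mathbb{G}_\cH$, and induce an injective homomorphism
\[
\pi_1(\CC^n\backslash\cH_\CC)\to\Aut\Db(\coh X).
\]
If all the iterated flops are algebraic, then their global flop functors form a faithful representation of $\mathbb{G}_\cH$.
\end{thm}
\begin{proof}
The first statement combines \ref{lci E}, \ref{braid} and \ref{faithful}. Let $X^\circ$ be the complement of the flopping curves. By formal gluing \cite[\S5]{Bh},
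\[
\D(X)\simeq\D(X^\circ)\times_{\prod_y\D(U_y)}\textstyle\prod_y\D(X_y).
\]
A composite of flop functors and their inverses from $X_y$ to itself is identified with the identity over $U_y$. So it glues with the identity of $\D(X^\circ)$ to an autoequivalence of $\D(X)$. This preserves $\Db(\coh X)$, as can be checked on a flat cover. By the compatibility in \ref{braid}, the relations glue too. The action is faithful by \ref{faithful}, since $\Db(\coh X)$ contains each $\cC(X_y)$.

By flat base change, the functor of an algebraic flop is obtained by the same gluing. This gives the last statement.
\end{proof}

\subsection{The Affine Arrangement}
Fix a formal fibre, and use the notation of \ref{structure}. For the smooth flop $X^\sm$ we need the following results of Iyama--Wemyss \cite{IW}; see also \cite[\S\S2--4]{HW2}.

The alcoves $A$ of $\cH^\aff$ index reflexive $\cR/(s)$-modules $\bar L_A$ whose endomorphism rings $\bar\Lambda_A$ are Cohen--Macaulay. The alcoves at the origin give the sections of the bundles $\cO\oplus\cM^*$ on the models of $X^\sm$, with $\cM$ the basic Van den Bergh bundle. Each $\bar T_{AB}=\Hom(\bar L_A,\bar L_B)$ is a tilting $\bar\Lambda_A$-module of projective dimension at most one. It is the derived tensor product of the corresponding bimodules along any minimal path from $A$ to $B$. For adjacent alcoves, $\bar T_{BA}\otimes^\LL\bar T_{AB}$ is a two-sided ideal of finite colength in $\bar\Lambda_A$.

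\begin{thm}\label{affine}
The action in \ref{global} extends to $\pi_1(\CC^n\backslash\cH^\aff_\CC)$, where $\cH^\aff$ is the product of the affine arrangements of the smooth slices.
\end{thm}
\begin{proof}
We lift from $X^\sm$ to $\cX$, and then restrict to $\{t=0\}$. A \emph{lift at $A$} is a reflexive $\cR$-module $L$ with $\Lambda=\End L$ Cohen--Macaulay, together with an isomorphism $\Lambda/(s)\cong\bar\Lambda_A$. The tilting bundle on $\cX$ gives a lift at one alcove. Since tilting complexes have no self-extensions, those over $\Lambda/(s)$ lift uniquely to $\Lambda$, compatibly with endomorphism rings; see \cite{Ri,E}.

Given a lift at $A$, let $T$ lift $\bar T_{AB}$. It has projective dimension at most one. Its non-projective locus meets $\{s=0\}$ in at most the closed point, so has codimension at least three. Hence $T$ is reflexive, and $T\cong\Hom(L,L')$ for a lift $L'$ at $B$. Along a minimal path from $A$ to $B$, the derived tensor product of the successive lifted bimodules lifts $\bar T_{AB}$, so it is $T$. Thus all minimal paths transport $L$ to the same $L'$.

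Next, cross a wall and return. The resulting tensor product $J$ lifts an ideal $\bar J\subset\bar\Lambda_A$ of finite colength. As $\bar\Lambda_A$ has depth three, $\Ext^1(\bar J,\bar\Lambda_A)=0$. So the inclusion lifts to a map $J\to\Lambda$, which is an isomorphism outside codimension three. Taking reflexive hulls shows that we have returned to the original lift.

These two moves generate all loops in the graph of alcoves. So we obtain a well-defined lift $L_A$ at every alcove, and the $\Hom(L_A,L_B)$ are tilting bimodules. Along a minimal path from $A$ to $B$, composition maps their derived tensor product to $\Hom(L_A,L_B)$. Both sides are reflexive and agree in codimension one, so this is an isomorphism. Hence we have an $\cR$-linear representation of the Deligne groupoid of $\cH^\aff$. For $X^\sm$, the bimodules between adjacent alcoves at the origin give the flop functors \cite[4.2]{W}. By \ref{lci E} and uniqueness of lifts, the same holds for $\cX$.

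Base change along $\cR\to\cR/(t)$ gives a representation containing the flop functors of the formal fibre. The ring $\cR$ is regular along $U_y$. There each $\End L_A$ is locally free, and hence so is $L_A$ \cite[4.4]{AG}. Morita equivalence therefore identifies all the functors and relations with the identity over $U_y$. They now glue as in \ref{global}.
\end{proof}

\subsection{Sharpness}\label{sharp}
Neither of the two conditions on the singularities in \ref{intro main} can be omitted.

\begin{example}
Let $X_\con$ be the anticanonical cone over $\mathbb{P}^1\times\mathbb{P}^1$. The two rulings give a flop between two copies $X,X^+$ of $\mathrm{Tot}(\cO_{\mathbb{P}^1}(-1)^2)/\{\pm1\}$. Each has a curve of $A_1$ singularities, so each is lci. The class group of $X_\con$ is $\mathbb{Z}^2/(2,2)$, in which $\Pic X$ is generated by $(1,0)$ and $\Pic X^+$ by $(0,1)$. These subgroups differ. So by \ref{single}(2) the curve is not derived floppable.
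\end{example}

\begin{example}
Let $X_\con$ be the Gorenstein toric $3$-fold of the pentagon with vertices $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, $(-1,-1)$. Let $X$ be given by the two diagonals from $(0,1)$. It has two flopping curves, and its only singularity is $\frac13(1,1,1)$. Its iterated flops are the five triangulations of the pentagon by diagonals. A central arrangement has an even number of chambers, so no arrangement governs these flops.
\end{example}

\end{document}
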